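\documentclass[letterpaper,10pt,reqno]{amsart}

\usepackage[portrait,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tmix}{\tau_{\textup{mix}}}
\newcommand{\trel}{\tau_{\textup{rel}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}

\title{Mixing time in random geometric graphs without isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kiwi, Martinez and Mitsche proved that the simple random walk on the giant component of a supercritical random geometric graph of radius $r$, in a $d$-dimensional cube of volume $n$, has mixing time and relaxation time of order $n^{2/d}/r^2$. We give a short proof that treats all radii at once. In place of their isoperimetric inequality we use a Sobolev inequality, which is transferred from the grid by H\"older's inequality. The only input from percolation theory is that a large cube is likely to have a crossing component and no other component of comparable diameter.
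\end{abstract}

\noindent MSC Class: 05C80, 60D05, 05C81

\section{Introduction}\label{sec:intro}

A random walk on a cube of side $L$ in $\mathbb{Z}^d$ mixes in time of order $L^2$, and this remains true on the largest cluster of supercritical percolation in the cube~\cite{BM,MR,Pete}. For random geometric graphs (RGGs), the corresponding statement was obtained by Kiwi, Martinez and Mitsche~\cite{KMM}. Two features make this case harder: degrees are unbounded, and the radius may be anything from a constant just above the percolation threshold to the diameter of the cube. The proof in~\cite{KMM} bounds the edge-boundary of every large connected set of vertices, with separate arguments for three ranges of the radius. We show that the theorem can be proved without examining sets of vertices at all.

\medskip\noindent
\textbf{Main results.}
Let $G=(V,E)$ be a finite connected graph. We write $P$ for the transition matrix of the simple random walk on $G$, $\pi(x)=\deg(x)/(2|E|)$ for its stationary distribution, and $H_t=e^{-t(I-P)}$ for the heat kernel of the continuous-time walk $(X_t)_{t\ge0}$ of rate $1$. For $0<\eta<1$, the \emph{mixing time} and the \emph{relaxation time} are
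\[
\tmix(G,\eta)=\inf\Big\{t\ge0:\max_{x\in V}\|H_t(x,\cdot)-\pi\|_{\textup{TV}}\le\eta\Big\},
\qquad
\trel(G)=\frac1{1-\beta_*},
\]
where $\beta_*$ is the largest absolute value of an eigenvalue of $P$ on the functions of $\pi$-mean zero. The largest such eigenvalue, with its sign, is denoted $\beta_2$.

The vertices of the RGG $\cG_n$ are the points of a unit intensity Poisson process in a $d$-dimensional cube of volume $n$, and two of them are adjacent when their Euclidean distance is at most $r=r(n)$. Let $\cL_n$ be its largest component. For $d\ge2$, let $r_g\in(0,\infty)$ be the critical radius for the existence of an infinite component in $\mathbb{R}^d$. For $d=1$ the threshold for a giant component is $(1+o(1))\log n$, see~\cite[Section~5]{KMM}, and we put $r_g=\log n$. As in~\cite{KMM}, only radii $r=O(n^{1/d})$ are considered. Since $\cG_n$ is complete once $r\ge\sqrt d\,n^{1/d}$, nothing is lost by stopping at that value.

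\begin{theorem}[{\cite[Theorem 1.1]{KMM}}]\label{thm:main}
Let $d\ge1$, $\eps>0$, $0<\eta<1$, and let $r=r(n)$ satisfy $(1+\eps)r_g\le r\le\sqrt d\,n^{1/d}$. Then, with high probability,
\[
\trel(\cL_n)=\Theta\Big(\frac{n^{2/d}}{r^2}\Big)
\qquad\text{and}\qquad
\tmix(\cL_n,\eta)=\Theta\Big(\frac{n^{2/d}}{r^2}\Big),
\]
with constants that depend only on $d$, $\eps$ and $\eta$.
\end{theorem}

The proof gives the same order for $(1-\beta_2)^{-1}$, and for $d\ge2$ its failure probability is $O(1/n)$. Both upper bounds come from the following inequality, in which $\|\cdot\|_a$ is the norm of $L^a(\pi)$.

\begin{theorem}\label{thm:sobolev}
Let $d,\eps,r$ be as in Theorem~\ref{thm:main} and let $q=4d/(2d-1)$. There is $C=C(d,\eps)$ such that, with high probability, every $f\colon\cL_n\to\mathbb{R}$ with $\pi(f)=0$ satisfies
\[
\|Pf\|_q^2\le C\,\frac{n^{2/d}}{r^2}\,\big(\|f\|_2^2-\|Pf\|_2^2\big).
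\]
\end{theorem}

All that matters about $q$ is that it exceeds $2$. Having $Pf$ rather than $f$ on the left is what allows every radius: with $f$ on the left, the inequality would fail on the complete graph. The right-hand side is the Dirichlet form of $P^2$, so it also controls the negative eigenvalues. As a by-product, no laziness is needed in discrete time.

\begin{corollary}\label{cor:discrete}
In the setting of Theorem~\ref{thm:main}, with high probability the discrete-time simple random walk on $\cL_n$ is within total variation distance $\eta$ of $\pi$ after $O(n^{2/d}/r^2)$ steps, from any starting vertex.
\end{corollary}

We neither use nor reprove the isoperimetric inequality~\cite[Theorem~1.2]{KMM}.

\medskip\noindent
\textbf{Proof strategy.}
We cut the cube into tiles of side proportional to $r$. Each tile $z$ receives a weight $w_z\ge1$, which records how far from $z$ one must look before the graph is well connected. The one probabilistic fact we need is that a fixed high power of $w_z$ has a bounded average over the tiles.

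Given $f$, we define a function on the grid of tiles by evaluating $Pf$ at a vertex of the giant near each tile. A crude path argument bounds its gradient at $z$ by a power of $w_z$ times the square root of the local energy of $f$. H\"older's inequality removes the weights, at the price of controlling the gradient only in $L^p$ for some $p<2$. The Sobolev inequality of the grid gains more integrability than was lost, and Theorem~\ref{thm:sobolev} follows. Nash's argument then bounds the mixing time. For the lower bounds we use the first coordinate as a test function.

In particular, we need no lattice animals or containers, no connectivity of boundaries, no stochastic domination, no conductance bound on the mixing time, and no comparison of graph distance with Euclidean distance. Apart from textbook facts, the only result quoted is Theorem~\ref{thm:PP}, due to Penrose and Pisztora.

\medskip\noindent
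\textbf{Further related work.}
Mixing on RGGs above the connectivity threshold was studied in~\cite{AE,BGPS}. On percolation clusters, the arguments of Benjamini and Mossel~\cite{BM}, Mathieu and Remy~\cite{MR} and Pete~\cite{Pete} are isoperimetric, and Barlow~\cite{Barlow} obtained Gaussian heat kernel bounds. Mitsche and Scali~\cite{MS} recently took the isoperimetric route for long-range percolation. They also cite related work on RGGs by Haaland and \v{S}arkovi\'c, which we have not seen.

The closest precedent for our method is the Sobolev--Poincar\'e inequality of Armstrong and Dario~\cite[Section~3]{AD} on percolation clusters. The idea of coarsening a function along good cubes of random size, and paying for these sizes with H\"older's inequality, is taken from there. Armstrong and Venkatraman~\cite{AV} developed that approach for Poisson point clouds of fixed intensity. The other tools are classical. Lemma~\ref{lem:nash} is a variant of the discrete-time Nash argument of Diaconis and Saloff-Coste~\cite{DSC}. The recursion in Lemma~\ref{lem:good} is a finite-size criterion of the kind found in~\cite{ACCFR}, and the random paths in Lemma~\ref{lem:osc} are a multicommodity flow~\cite{Sinclair}. Section~\ref{sec:lower} uses a Lipschitz test function, as do~\cite{BM,KMM}, together with the Markov type inequality of the line~\cite{Ball}. Our contribution is the form of the inequality in Theorem~\ref{thm:sobolev} and a choice of weights for which one argument covers all radii.

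\medskip\noindent
\textbf{Conventions and notation.}
We rescale space by $1/r$. Thus $\cG=\cG_n$ has radius $1$ and is built on a Poisson process of intensity $\lambda$ in $\Lambda=[0,L]^d$, where
\[
\lambda=r^d,\qquad L=n^{1/d}/r\ge1/\sqrt d,\qquad \lambda L^d=n.
\]
We have $\lambda\ge\lambda_0$, where $\lambda_0=(1+\eps)^dr_g^d$ if $d\ge2$ and $\lambda_0=1$ if $d=1$. Except in the definition of adjacency, distances and diameters refer to $\|\cdot\|_\infty$. Cubes are axis-parallel, and $\cG[Q]$ is the graph induced on the vertices in $Q$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Here and below, the positive constants $c,C$ may depend on $d$, $\eps$, $\eta$ and on fixed exponents, but not on $n$ or $r$. Throughout, $n$ is large.

Let $m\ge2$ be the least power of two with $m\ge2\sqrt d\,L$. Partition $\Lambda$ into $m^d$ cubes of side $\rho=L/m$, called \emph{tiles}. Then $\rho\asymp1$ and $\lambda m^d\asymp n$, and two vertices in the same tile or in touching tiles are adjacent. Let $\Phi$ be the grid of tile centers, in which two sites are neighbors if their tiles share a face, and let $\tau_z$ be the tile with center $z$. For $g\colon\Phi\to\mathbb{R}$ we write $\bar g$ for its average and
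\[
[g]_a=\Big(m^{-d}\sum_{z\in\Phi}|g(z)|^a\Big)^{1/a},\qquad [g]_\infty=\max|g|.
\]
Besides $q$, we use exponents $p$ and $s$ (with $s=\infty$ if $d=1$):
\[
\frac1p=\frac12+\frac1{4d},\qquad \frac1q=\frac12-\frac1{4d},\qquad \frac1s=\frac12-\frac1{2d}.
\]

\medskip\noindent
\textbf{Organization.}
Section~\ref{sec:prelim} contains two analytic lemmas and the construction of the weights. Section~\ref{sec:upper} proves Theorem~\ref{thm:sobolev} and the upper bounds, and Section~\ref{sec:lower} proves the lower bounds. The assumption $d\ge2$ enters only through Lemma~\ref{lem:good}, and Section~\ref{sec:1D} supplies the substitute for $d=1$.

\section{Preliminaries and auxiliary lemmas}\label{sec:prelim}

\subsection{Markov chains and the grid}

We first explain why an inequality like that of Theorem~\ref{thm:sobolev} implies fast mixing.

\begin{lemma}\label{lem:nash}
Let $G$ be a connected graph, $A>0$ and $K\ge2$. Suppose that $P(x,y)\le K\pi(y)$ for all $x,y$, and that $\|Pf\|_q^2\le A(\|f\|_2^2-\|Pf\|_2^2)$ whenever $\pi(f)=0$. Then
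\[
\trel(G)\le2(A+1)\qquad\text{and}\qquad\tmix(G,\eta)\lesssim A+\log K.
\]
The second bound also holds for the discrete-time walk.
\end{lemma}

\begin{proof}
An eigenfunction of mean zero with eigenvalue $\beta$ gives $\beta^2\le A(1-\beta^2)$. Hence $1\le(A+1)(1-\beta^2)\le2(A+1)(1-|\beta|)$, which is the first claim.

Fix $x$, and put $u_k=P^k(x,\cdot)/\pi-1$ and $a_k=\|u_k\|_2^2$. By reversibility $u_{k+1}=Pu_k$, so $a_k$ is non-increasing. Also $\pi(u_k)=0$, $\|u_k\|_1\le2$ and $a_1\le K$. With $\gamma=1-2/q\in(0,1)$, H\"older's inequality and the hypothesis give
\[
a_{k+1}^{1+\gamma}\le\|u_{k+1}\|_1^{2\gamma}\,\|u_{k+1}\|_q^2\le4A(a_k-a_{k+1}).
\]
So for any $b>0$, at most $1+4Ab^{-\gamma}$ indices $k$ satisfy $b<a_k\le2b$. Summing over the values $b=\eta^2,2\eta^2,4\eta^2,\dots$ below $K$, we find $k\lesssim A+\log K$, independent of $x$, with $a_k\le\eta^2$. Therefore $\|P^j(x,\cdot)-\pi\|_{\textup{TV}}\le\eta/2$ for all $j\ge k$. Finally, if $C$ is large, the continuous-time walk makes at least $k$ jumps by time $Ck$ with probability at least $1-\eta/2$.
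\end{proof}

The next lemma is a standard subcritical Sobolev inequality on the grid. We include its proof.

\begin{lemma}\label{lem:grid}
Let $g\colon\Phi\to\mathbb{R}$ and $\omega\colon\Phi\to[0,\infty)$ satisfy $|g(z)-g(z')|\le\omega(z)+\omega(z')$ for all neighbors $z,z'$. Then $[g-\bar g]_s+[\omega]_s\lesssim m[\omega]_p$.
\end{lemma}

\begin{proof}
For $0\le j\le\log_2m$, let $g_j$ and $\omega_j$ be obtained by averaging $g$ and $\omega$ over the dyadic cubes of $2^{jd}$ sites. Since $\omega_j$ is constant on each of $(m/2^j)^d$ cubes and $d(1/p-1/s)=3/4$,
\[
[\omega_j]_s\le(m/2^j)^{3/4}[\omega_j]_p\le(m/2^j)^{3/4}[\omega]_p.
\]
The case $j=0$ bounds $[\omega]_s$. For $j\ge1$, take a dyadic cube of $2^{jd}$ sites and two of its $2^d$ children that share a face. Join each site of one child to its translate in the other by a straight path. No edge is used more than $2^{j-1}$ times, so the averages of $g$ over the two children differ by $O(2^j\omega_j)$. Any two children are at most $d$ such steps apart, whence $|g_{j-1}-g_j|\lesssim2^j\omega_j$. Summing over $j$ gives $[g-\bar g]_s\lesssim\sum_j2^j(m/2^j)^{3/4}[\omega]_p\lesssim m[\omega]_p$.
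\end{proof}

\subsection{Percolation and good cubes}

A component of $\cG[Q]$ is \emph{crossing} if it comes within distance $1$ of every face of the cube $Q$. The following is a weak form of~\cite[Proposition~2]{PP}; see also~\cite[Proposition~10.13]{Pen}.

\begin{theorem}[Penrose and Pisztora]\label{thm:PP}
Fix $d\ge2$ and $\lambda>r_g^d$. With probability tending to $1$ as $t\to\infty$, the RGG of radius $1$ and intensity $\lambda$ in $[0,t]^d$ has a crossing component, and all its other components have diameter less than $t/8$.
\end{theorem}

Call a cube $Q$ of side $t$ \emph{good} if $\cG[Q]$ has a crossing component that contains a triangle, and all its other components have diameter less than $t/8$. We fix such a component and denote it $\cC(Q)$. Every connected subgraph of $\cG[Q]$ of diameter at least $t/8$ lies in $\cC(Q)$. Stopping a path just before it leaves $Q$, we deduce the following.

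\begin{enumerate}[label=(E),leftmargin=*]
\item\label{E} Let $Q\subseteq Q'$ be cubes, with $Q$ good and of side $t$. Let $x\in Q$ be a vertex at distance at least $t/8+1$ from $Q'\setminus Q$ whose component in $\cG[Q']$ is not contained in $Q$. Then $x\in\cC(Q)$.
\end{enumerate}

Let $b(t,\lambda)$ be the probability that a cube of side $t$ is not good. Because $r$ may vary with $n$ and goodness is not a monotone event, we need to make Theorem~\ref{thm:PP} uniform in $\lambda$.

\begin{lemma}\label{lem:good}
Let $d\ge2$ and fix $j>0$. Then $b(t,\lambda)\lesssim(\lambda t)^{-j}$ for all $\lambda\ge\lambda_0$ and $t\ge1/\sqrt d$.
\end{lemma}

\begin{proof}
\emph{Step 1: $b(t,\lambda)\lesssim t^de^{-c\lambda}$.}
Divide the cube into $O(t^d)$ tiles in the same way as $\Lambda$. If each of them contains three vertices, the cube is good.

\smallskip\noindent
\emph{Step 2: for fixed $\lambda\ge\lambda_0$, $b(t,\lambda)\to0$ as $t\to\infty$.}
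Only the triangle is missing from Theorem~\ref{thm:PP}. Write the process as the union of one of intensity $\lambda'\in(r_g^d,\lambda)$ and an independent one of intensity $\lambda-\lambda'$. With probability tending to $1$, the first has a crossing component, and this contains $\Omega(t)$ vertices pairwise more than $1$ apart. Each of them, independently and with probability bounded below, has two points of the second process within Euclidean distance $1/2$. So with probability tending to $1$ a crossing component of the union contains a triangle. Now apply Theorem~\ref{thm:PP} at intensity $\lambda$.

\smallskip\noindent
\emph{Step 3: $b(32t,\lambda)\le2^{16d}\,b(t,\lambda)^2$ for $t\ge8$.}
Cover $Q=[0,32t]^d$ by the \emph{blocks} $\frac t8i+[0,t]^d$ with $i\in\{0,\dots,248\}^d$. Blocks whose indices are at distance at least $8$ have disjoint interiors. Hence, outside an event of probability $2^{16d}b(t,\lambda)^2$, there is an index $i_0$ such that every block with $\|i-i_0\|_\infty\ge8$ is good. Call these blocks \emph{far}. We show that $Q$ is then good.

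Suppose that $B$ and $B'=B+\frac t8e_k$ are good blocks. Follow a path that crosses $B$ in direction $-e_k$ inside $\cC(B)$, for as long as it stays in $B'$. This piece has diameter at least $7t/8-2\ge t/8$, so $\cC(B)$ meets $\cC(B')$. The far indices form a union of slices $\{i_k=a\}$, with some slice in each direction $k$. As $d\ge2$, they form a connected set that meets every face of the index grid. So the sets $\cC(B)$ with $B$ far all lie in one component of $\cG[Q]$, which is crossing and contains a triangle.

Now take any component of $\cG[Q]$ of diameter at least $4t$. The blocks that are not far cover a set of diameter less than $3t$, so the component has a vertex $x$ outside this set. Choose a block $B\ni x$ with $x$ at distance at least $t/4$ from $Q\setminus B$. Then $B$ is far, and $x\in\cC(B)$ by~\ref{E}. Thus $Q$ is good.

\smallskip\noindent
\emph{Step 4: compactness.}
Every $\lambda\in[\lambda_0,\infty]$ has a neighborhood and a scale $t_1\ge8$ such that $b(t,\lambda')\le2^{-16d-1}$ for all $t\in[t_1,32t_1]$ and all finite $\lambda'$ in the neighborhood. For $\lambda=\infty$ this follows from Step~1. For $\lambda<\infty$ it follows from Step~2 and the bound $|b(t,\lambda)-b(t,\lambda')|\le|\lambda-\lambda'|t^d$, given by the usual coupling. Iterating Step~3 yields $b(32^it,\lambda')\le2^{-2^i}$ for such $t,\lambda'$ and all $i\ge0$. Finitely many of the neighborhoods cover $[\lambda_0,\infty]$, so $b(t,\lambda)\lesssim\exp(-ct^{1/5})$ uniformly in $\lambda\ge\lambda_0$. The geometric mean of this bound and that of Step~1 is $O((\lambda t)^{-j})$.
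\end{proof}

\subsection{Weights and the giant component}

For $z\in\Phi$, let $U_t(z)$ be the set of points of $\Lambda$ within distance $t$ of $z$. Let $Q_t(z)$ be the cube of side $\min\{t,L\}$ contained in $\Lambda$ whose center is closest to $z$. These cubes increase with $t$, and
\[
U_{t/2}(z)\subseteq Q_t(z)\subseteq U_t(z).
\]
For $t\in\{8,16,32,\dots\}$, say that $z$ is \emph{$t$-bad} if at least one of the following holds:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $Q_t(z)$ is not good;
\item\label{B2} $Q_t(z)$ contains more than $2\lambda t^d$ vertices;
\item\label{B3} $t=8$, and some tile meeting $Q_{32}(z)$ contains fewer than $\lambda\rho^d/2+2$ vertices.
\end{enumerate}
If $\Lambda$ is good and contains at most $2n$ vertices, no site is $t$-bad for $t>\max\{8,L\}$, and we can make the following definition. A site $z$ that is never bad is called \emph{regular}, and we set $R_z=8$ and $w_z=1$. For any other site, $R_z$ is twice the largest $t$ for which $z$ is $t$-bad, and $w_z=1+\lambda R_z$. Thus
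\begin{equation}\label{eq:w}
R_z\lesssim w_z\ \text{ for all $z$},\qquad\lambda\le w_z\ \text{ if $z$ is not regular}.
\end{equation}

\begin{lemma}\label{lem:weights}
Let $d\ge2$ and $k=16d^2$. With probability $1-O(1/n)$, the cube $\Lambda$ is good, it contains at most $2n$ vertices, and $[w]_k\le C$.
\end{lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:good} with $j=d$ and from Chebyshev's inequality. For dyadic $t$ with $8\le t\le\max\{8,L\}$, let $Y_t$ be the fraction of sites that are $t$-bad. Then $[w]_k^k\lesssim1+S$, where $S=\sum_t(\lambda t)^kY_t$.

Take $j=2k+d+2$. By Lemma~\ref{lem:good} and Chernoff's bound for Poisson variables, a given site $z$ is $t$-bad with probability $O((\lambda t)^{-j})$. So $\mathbb{E}S\lesssim1$. The event that $z$ is $t$-bad depends only on the vertices in $U_{5t}(z)$, and is therefore independent of the same event for all but $O(t^d)$ other sites. Hence
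\[
\Var Y_t\lesssim t^dm^{-d}(\lambda t)^{-j}\lesssim n^{-1}(\lambda t)^{d-j},
\qquad
\sqrt{\Var S}\le\sum_t(\lambda t)^k\sqrt{\Var Y_t}\lesssim n^{-1/2}.
\]
By Chebyshev's inequality, $S\le\mathbb{E}S+1$ with probability $1-O(1/n)$.
\end{proof}

From here to the end of Section~\ref{sec:lower} we fix a graph for which the conclusions of Lemma~\ref{lem:weights} hold, and we allow any $d\ge1$. In particular,
\begin{equation}\label{eq:maxw}
\max_zw_z\le m^{d/k}[w]_k\lesssim m^{1/(16d)}.
\end{equation}
Write $\cC=\cC(\Lambda)$, $\vol(\cC)=\sum_{x\in\cC}\deg(x)$ and $B_z=Q_{4R_z}(z)$. The cube $B_z$ is good and contains $O(\lambda w_z^d)$ vertices.

\begin{lemma}\label{lem:giant}
For every $z\in\Phi$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{g1} there is a vertex $x_z\in\cC\cap U_{R_z}(z)$, and $\cC\cap U_{R_z+2}(z)\subseteq\cC(B_z)\subseteq\cC$;
\item\label{g2} every $x\in\cC\cap U_{R_z+1}(z)$ has $\deg(x)\gtrsim\lambda/w_z$.
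\end{enumerate}
Moreover, $\cC=\cL_n$, and
\begin{equation}\label{eq:mass}
|\cC|\gtrsim n,\qquad\vol(\cC)\asymp\lambda^2m^d,\qquad\pi(\cC\cap\tau_z)\lesssim w_z^{2d}\,m^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
All cubes $Q_t(z)$ with dyadic $t\ge R_z$ are good. If such a $t$ is less than $L$, then $\cC(Q_t(z))$ has diameter at least $t-2\ge2t/8$, so it lies in $\cC(Q_{2t}(z))$. Hence all these components lie in $\cC$. This provides $x_z$ and shows that $\cC(B_z)\subseteq\cC$.

The set $U_{R_z+2}(z)$ is at distance at least $R_z-2\ge4R_z/8+1$ from $\Lambda\setminus B_z$. So by~\ref{E},
\begin{equation}\label{eq:dich}
\text{a vertex in $U_{R_z+2}(z)$ belongs to $\cC(B_z)$, or its component in $\cG$ is contained in $B_z$.}
\end{equation}
If $\cC\subseteq B_z$ then $\cC=\cC(B_z)$, so~\ref{g1} follows. Part~\ref{g2} holds for regular $z$ because~\ref{B3} fails, and for other $z$ because $\deg(x)\ge1\ge\lambda/w_z$.

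At least half of the sites have $w_z\le C$. For these, $x_z$ lies within bounded distance of $z$ and has $\Omega(\lambda)$ neighbors, and no vertex arises as such a neighbor for more than $O(1)$ sites. Therefore $|\cC|\gtrsim\lambda m^d\asymp n$. Since each tile induces a clique,
\[
2\vol(\cC)\ge\sum_{x\in\cC}(\deg(x)+1)\ge\sum_z|\cC\cap\tau_z|^2\ge|\cC|^2/m^d\gtrsim\lambda^2m^d.
\]
On the other hand, all neighbors of vertices in $\tau_z$ lie in $B_z$, so the degrees in $\tau_z$ sum to $O(\lambda^2w_z^{2d})$. Together with $[w]_{2d}\lesssim1$, this gives~\eqref{eq:mass}.

Finally, suppose that another component meets $\tau_z$. Then $z$ is not regular, since otherwise a chain of non-empty tiles would connect that component to $x_z$. By~\eqref{eq:dich} the component is contained in $B_z$. By~\eqref{eq:w} and~\eqref{eq:maxw}, its size is $O(\lambda w_z^d)=O(w_z^{d+1})=O(m^{1/8})=o(n)$. So $\cC=\cL_n$.
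\end{proof}

\section{Upper bound on the mixing time}\label{sec:upper}

We first deduce the upper bounds from Theorem~\ref{thm:sobolev}.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main} and of Corollary~\ref{cor:discrete}]
By Lemma~\ref{lem:giant} and~\eqref{eq:maxw}, adjacent vertices $x,y\in\cC$ satisfy
\[
\frac{P(x,y)}{\pi(y)}=\frac{\vol(\cC)}{\deg(x)\deg(y)}\lesssim m^d\max_zw_z^2\lesssim m^{d+1}.
\]
So Lemma~\ref{lem:nash} applies with $A\asymp m^2$ and $K\asymp m^{d+1}$, and $A+\log K\lesssim m^2\asymp n^{2/d}/r^2$.
\end{proof}

It remains to prove Theorem~\ref{thm:sobolev}. Fix $f\colon\cC\to\mathbb{R}$ with $\pi(f)=0$, and for $u\in\cC$ let
\[
D(u)=\sum_{v\sim u}\big(f(v)-Pf(u)\big)^2=\deg(u)\,\big(P(f^2)(u)-(Pf(u))^2\big).
\]
Summing over $u$, we get
\begin{equation}\label{eq:energy}
\sum_{u\in\cC}D(u)=\vol(\cC)\,\big(\|f\|_2^2-\|Pf\|_2^2\big).
\end{equation}
The local energy of $f$ and the local oscillation of $Pf$ at $z\in\Phi$ are
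\[
\cD_z=\sum_{u\in\cC\cap B_z}D(u),\qquad
\omega(z)=\max\big\{|Pf(x)-Pf(x')|:x,x'\in\cC\cap U_{R_z+1}(z)\big\}.
\]

\begin{lemma}\label{lem:osc}
For every $z\in\Phi$, we have $\omega(z)\lesssim w_z^{d+2}\sqrt{\cD_z}/\lambda$.
\end{lemma}

\begin{proof}
Let $x,x'\in\cC\cap U_{R_z+1}(z)$, and let $y,y'$ be independent uniformly chosen neighbors of $x,x'$, so that $Pf(x)-Pf(x')=\mathbb{E}[f(y)-f(y')]$. If $y=y_0,y_1,\dots,y_\ell=y'$ is a walk of even length in $\cC\cap B_z$, then
\begin{equation}\label{eq:tele}
f(y)-f(y')=\sum_{i\text{ odd}}\Big(\big(f(y_{i-1})-Pf(y_i)\big)-\big(f(y_{i+1})-Pf(y_i)\big)\Big).
\end{equation}
The right-hand side has $\ell$ terms of the form $\pm(f(v)-Pf(u))$, and the square of each is one of the summands of $\cD_z$.

\smallskip\noindent
\textbf{Case 1 ($z$ is not regular).}
By Lemma~\ref{lem:giant}\,\ref{g1}, both $y$ and $y'$ lie in $\cC(B_z)$. This graph is connected, contains a triangle and has $O(\lambda w_z^d)$ vertices. Going around the triangle if necessary, we can join $y$ to $y'$ in it by a walk of even length $\ell\lesssim\lambda w_z^d\le w_z^{d+2}/\lambda$. By~\eqref{eq:tele}, $|f(y)-f(y')|\le\ell\sqrt{\cD_z}$.

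\smallskip\noindent
\textbf{Case 2 ($z$ is regular).}
Now $y,y'\in U_{10}(z)$. Take $\ell=2\lceil10/\rho\rceil=O(1)$. For $i=1,\dots,\ell-1$ in turn, choose $y_i$ uniformly among the vertices other than $y_{i-1}$ and $y'$ in the tile that contains the point $y+\frac i\ell(y'-y)$. Consecutive tiles coincide or touch, so this produces a walk in $U_{11}(z)\subseteq B_z$. As~\ref{B3} fails, each of $y,y',y_1,\dots,y_{\ell-1}$ is uniform on a set of $\Omega(\lambda)$ vertices, given the earlier choices. So each pair $(y_{i-1},y_i)$ takes any given value with probability $O(\lambda^{-2})$. Each term of~\eqref{eq:tele} therefore has second moment $O(\cD_z/\lambda^2)$, and $\mathbb{E}|f(y)-f(y')|\lesssim\sqrt{\cD_z}/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
To account for the overlap of the cubes $B_z$, define $e\colon\Phi\to[0,\infty)$ by
\[
e(z)^2=\frac1{\lambda^2}\sum_{u\in\cC}\frac{D(u)}{(1+\|u-z\|_\infty)^{d+1}}.
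\]
Since $\sum_z(1+\|u-z\|_\infty)^{-d-1}\lesssim1$ for every $u$, it follows from~\eqref{eq:energy} and~\eqref{eq:mass} that $[e]_2^2\lesssim\|f\|_2^2-\|Pf\|_2^2$. Every $u\in B_z$ has $1+\|u-z\|_\infty\lesssim w_z$, so $\cD_z\lesssim\lambda^2w_z^{d+1}e(z)^2$. Lemma~\ref{lem:osc} then gives $\omega\lesssim w^{4d}e$. By H\"older's inequality and the bound $[w]_{16d^2}\lesssim1$,
\begin{equation}\label{eq:omega}
[\omega]_p\lesssim[w^{4d}]_{4d}\,[e]_2\lesssim\big(\|f\|_2^2-\|Pf\|_2^2\big)^{1/2}.
\end{equation}

Define $g(z)=Pf(x_z)$. If $z,z'$ are neighbors and $R_{z'}\le R_z$, then both $x_z$ and $x_{z'}$ lie in $U_{R_z+1}(z)$, so $|g(z)-g(z')|\le\omega(z)$. Thus Lemma~\ref{lem:grid} applies, and $F=|g-\bar g|+\omega$ satisfies $[F]_s\lesssim m[\omega]_p$. Every $x\in\cC\cap\tau_z$ has $|Pf(x)-\bar g|\le F(z)$. Using~\eqref{eq:mass}, the inequality $q>2$, and H\"older's inequality again, we obtain
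\[
\|Pf-\bar g\|_q\lesssim[w^dF]_q\le[w^d]_{4d}\,[F]_s\lesssim m[\omega]_p.
\]
Finally, $\pi(Pf)=0$ implies $\|Pf\|_q\le2\|Pf-\bar g\|_q$. The theorem now follows from~\eqref{eq:omega} and $m\asymp n^{1/d}/r$.
\end{proof}

\section{Lower bound on the relaxation and mixing times}\label{sec:lower}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $\phi(x)$ be the first coordinate of $x\in\cC$. It changes by at most $1$ along an edge, so $\langle\phi,(I-P)\phi\rangle_\pi\le1/2$. A slab $S_a=\{x\in\cC:|\phi(x)-a|\le\delta L\}$ meets a fraction $O(\delta+1/m)$ of the tiles. By~\eqref{eq:mass} and the Cauchy--Schwarz inequality,
\[
\pi(S_a)\lesssim[w^{2d}]_2\,(\delta+1/m)^{1/2}\lesssim(\delta+1/m)^{1/2}.
\]
Fix a constant $\delta>0$ so small that, whenever $m\ge1/\delta$, we have $\pi(S_a)\le(1-\eta)/2$ for all $a$.

Suppose that $m\ge1/\delta$. Taking $a=\pi(\phi)$ shows that $\Var_\pi\phi\ge(\delta L)^2/2$. By the variational formula for the spectral gap,
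\[
\trel(\cC)\ge(1-\beta_2)^{-1}\ge(\delta L)^2.
\]
Next, since $1-e^{-t\theta}\le t\theta$, the walk started from $\pi$ satisfies
\[
\mathbb{E}_\pi\big(\phi(X_t)-\phi(X_0)\big)^2=2\langle\phi,(I-H_t)\phi\rangle_\pi\le2t\langle\phi,(I-P)\phi\rangle_\pi\le t.
\]
So for each $t$ there is a vertex $x$ with $H_t(x,S_{\phi(x)})\ge1-t/(\delta L)^2$. If $t<(1-\eta)(\delta L)^2/2$, this exceeds $\pi(S_{\phi(x)})+\eta$. Hence $\tmix(\cC,\eta)\gtrsim L^2=n^{2/d}/r^2$.

If $m<1/\delta$, then $L=O(1)$ and constant lower bounds suffice. We always have $\trel(\cC)\ge(1-\beta_2)^{-1}\ge1/2$. Moreover, some vertex $x$ has $\pi(x)\le1/|\cC|=o(1)$, while $H_t(x,x)\ge e^{-t}$. So $\tmix(\cC,\eta)\ge\frac12\log(1/\eta)$ for large $n$.
\end{proof}

\section{The one-dimensional case}\label{sec:1D}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sobolev} and Corollary~\ref{cor:discrete} for $d=1$]
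We only have to show that the conclusions of Lemma~\ref{lem:weights} hold with high probability. Here $L\ge1$ and $\lambda\ge(1+\eps)\log n$.

If some unit subinterval of $\Lambda$ contains at most two vertices, then so does an interval $(x,x+1]\subseteq\Lambda$ in which $x$ is either $0$ or a vertex. By the Mecke formula, this has probability at most
\[
(n+1)\,\mathbb{P}(\textup{Poisson}(\lambda)\le2)\lesssim n\lambda^2e^{-\lambda}=o(1).
\]
Otherwise, every subinterval of length at least $1$ induces a connected crossing graph that contains a triangle. In that case $\Lambda$ is good and~\ref{B1} never occurs. The proof of Lemma~\ref{lem:weights} now applies with $Y_t$ defined as the fraction of sites satisfying~\ref{B2} or~\ref{B3}, for which Lemma~\ref{lem:good} is not needed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCFR}
M.~Aizenman, J.~T. Chayes, L.~Chayes, J.~Fr\"ohlich and L.~Russo.
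On a sharp transition from area law to perimeter law in a system of random surfaces.
\emph{Comm. Math. Phys.}, 92:19--69, 1983.

\bibitem{AD}
S.~Armstrong and P.~Dario.
Elliptic regularity and quantitative homogenization on percolation clusters.
\emph{Comm. Pure Appl. Math.}, 71:1717--1849, 2018.

\bibitem{AV}
S.~Armstrong and R.~Venkatraman.
Quantitative homogenization and large-scale regularity of Poisson point clouds.
arXiv:2309.12900, 2023.

\bibitem{AE}
C.~Avin and G.~Ercal.
On the cover time and mixing time of random geometric graphs.
\emph{Theoret. Comput. Sci.}, 380:2--22, 2007.

\bibitem{Ball}
K.~Ball.
Markov chains, Riesz transforms and Lipschitz maps.
\emph{Geom. Funct. Anal.}, 2:137--172, 1992.

\bibitem{Barlow}
M.~T. Barlow.
Random walks on supercritical percolation clusters.
\emph{Ann. Probab.}, 32:3024--3084, 2004.

\bibitem{BM}
I.~Benjamini and E.~Mossel.
On the mixing time of a simple random walk on the super critical percolation cluster.
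\emph{Probab. Theory Related Fields}, 125:408--420, 2003.

\bibitem{BGPS}
S.~Boyd, A.~Ghosh, B.~Prabhakar and D.~Shah.
Mixing times for random walks on geometric random graphs.
In \emph{Proceedings of ALENEX/ANALCO}, 2005.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste.
Nash inequalities for finite Markov chains.
\emph{J. Theoret. Probab.}, 9:459--510, 1996.

\bibitem{KMM}
M.~Kiwi, C.~Martinez and D.~Mitsche.
Mixing time and isoperimetry in random geometric graphs.
arXiv:2510.19951, 2025.

\bibitem{MR}
P.~Mathieu and E.~Remy.
Isoperimetry and heat kernel decay on percolation clusters.
\emph{Ann. Probab.}, 32:100--128, 2004.

\bibitem{MS}
D.~Mitsche and C.~Scali.
Mixing time and isoperimetry of long-range percolation in the diffusive regime.
arXiv:2610.11808, 2026.

\bibitem{Pen}
M.~D. Penrose.
\emph{Random Geometric Graphs}.
Oxford University Press, 2003.

\bibitem{PP}
M.~D. Penrose and A.~Pisztora.
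Large deviations for discrete and continuous percolation.
\emph{Adv. in Appl. Probab.}, 28:29--52, 1996.

\bibitem{Pete}
G.~Pete.
A note on percolation on $\mathbb{Z}^d$: isoperimetric profile via exponential cluster repulsion.
\emph{Electron. Commun. Probab.}, 13:377--392, 2008.

\bibitem{Sinclair}
A.~Sinclair.
Improved bounds for mixing rates of Markov chains and multicommodity flow.
\emph{Combin. Probab. Comput.}, 1:351--370, 1992.

\end{thebibliography}

\end{document}
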